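# A short proof of Cuntz's description of the Baum–Connes assembly map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuntz proved that the left-hand side of the Baum–Connes conjecture is the strongly finite K-theory of the reduced crossed product, and that assembly is the forgetful map. We give a short proof based on two observations. First, the commutator ideal of Cuntz's noncommutative Rips complex is equivariantly contractible. Second, his cycles and Kasparov's correspond through the elementary symmetry between $w^*U_sw$ and $ww^*$.

## 1. The theorem

Let $\Gamma$ be a discrete group with neutral element $e$. As usual in Kasparov theory, $\Gamma$ is countable (but see the remark in §4) and Hilbert modules are countably generated. Let $A$ be any $\Gamma$-$C^*$-algebra. Put $B=A\rtimes_r\Gamma$, with canonical unitaries $u_s\in\mathcal M(B)$. A *symmetry* is a self-adjoint unitary, and $\equiv$ means equality modulo compact operators. Throughout, $F$ runs over the finite subsets of $\Gamma$ with $e\in F=F^{-1}$.

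We treat both parities at once. In the even case modules carry a $\mathbb Z/2$-grading compatible with their other structure, the symmetries $S,T$ below are odd, and all other given operators are even. In the odd case there is no $\mathbb Z/2$-grading.

### Strongly finite K-theory

We recall the definitions of [C, §4]. A $\hat\Gamma$-equivariant Hilbert $B$-module $E$ is the closed span of its spectral subspaces $E_s$. They satisfy
$$E_r\cdot Au_s\subset E_{rs},\qquad \langle E_r,E_s\rangle\subset Au_{r^{-1}s},$$
and the coefficient projections $Q_s:E\to E_s$ are contractive. An operator $x\in\mathcal L(E)$ has *degree* $s$ if $xE_r\subset E_{sr}$ for all $r$.

Call a projection $p\in\mathcal L(E)$ *strongly $F$-finite* if it is a finite sum $\sum p_s$, with $p_s$ of degree $s$, and
$$p_{s_1}\cdots p_{s_n}=0\quad\text{whenever }s_1\cdots s_n\notin F\qquad(n\ge1).\tag{1}$$
This says that the $C^*$-algebra generated by the $p_s$ has support in $F$.

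A *projection cycle* is a triple $(E,p,S)$, where $p$ is strongly $F$-finite and $S$ is a symmetry of degree $e$ with $[S,p]\equiv0$. In the even case, identifying $E^+$ with $E^-$ by $S$ gives Cuntz's pairs of projections with compact difference. A homotopy is a cycle over $B[0,1]$. The homotopy classes form $K_*^{sF}(B)$, and
$$K_*^{sfin}(B)=\varinjlim_FK_*^{sF}(B).$$
Forgetting the $\Gamma$-grading gives the natural map to $KK_*(\mathbb C,B)=K_*(B)$.

### The assembly map

A *Kasparov cycle* for $\Gamma$-algebras $(D,A)$ is a triple $(H,\varphi,T)$. Here $H$ is a $\Gamma$-equivariant Hilbert $A$-module, $\varphi:D\to\mathcal L(H)$ is an equivariant $*$-homomorphism, and $T$ is a symmetry with
$$[T,\varphi(d)]\equiv0,\qquad (s(T)-T)\varphi(d)\equiv0\qquad(d\in D,\ s\in\Gamma).$$
The homotopy classes form $KK_*^\Gamma(D,A)$ [K]. Taking $T$ to be a symmetry, in cycles and in homotopies, is the usual normalization [Bl, §§17.4, 17.6]. We do not require $T$ to be invariant or $\varphi$ to be nondegenerate.

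The Rips complex $X_F$ is the space of probability measures on $\Gamma$ whose support $Z$ satisfies $Z^{-1}Z\subset F$. It is a locally compact proper $\Gamma$-space. The left-hand side of the Baum–Connes conjecture [BCH] is
$$KK_*^\Gamma(\underline E_\Gamma,A)=\varinjlim_FKK_*^\Gamma(C_0(X_F),A).$$
(Using measures supported in a translate of $F$, as in [C], gives a mutually cofinal system.) Let $c_s\in C_c(X_F)$ be the coordinate function $\nu\mapsto\nu(\{s\})$. The assembly map $\mu$ is reduced descent followed by the Kasparov product with the projection
$$\sum_s c_e^{1/2}u_sc_e^{1/2}\in C_0(X_F)\rtimes_r\Gamma.\tag{2}$$

**Theorem** (Cuntz [C, Theorem 4.11]). *There is a canonical isomorphism*
$$KK_*^\Gamma(\underline E_\Gamma,A)\cong K_*^{sfin}(A\rtimes_r\Gamma)$$
*under which $\mu$ becomes the natural map $K_*^{sfin}(A\rtimes_r\Gamma)\to K_*(A\rtimes_r\Gamma)$.*

### The previous proof and what is new

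The only earlier proof I know is Cuntz's. His noncommutative simplicial complexes also appear, for other purposes, in [W] and [Ma]. He introduces a noncommutative version $D_F$ of $C_0(X_F)$, denoted $\mathcal E_F^s$ in [C], and proves
$$KK_*^\Gamma(C_0(X_F),A)\cong KK_*^\Gamma(D_F,A)\cong K_*^{sF}(B).$$
We keep this algebra and replace the proofs of both isomorphisms.

1. For the first isomorphism, Cuntz describes $D_F$ as a fibred product over simplices. He splits the maps between its skeleta using Kasparov's technical theorem, and applies the five lemma inductively to simplices, spheres and skeleta [C, 2.2–2.13]. We instead contract the kernel of $D_F\to C_0(X_F)$ by one equivariant homotopy. This needs no decomposition into simplices. It also removes the finite-dimensionality hypothesis from [C, Theorem 2.13]; see §5.

2. For the second, Cuntz uses another universal algebra, $KK^{\hat\Gamma}$-theory, a Morita equivalence, and the duality theorems for $KK$-groups and for crossed products [C, 4.2–4.8]. We define mutually inverse maps directly on cycles. Both required homotopies are rotations.

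The formulas $h^{1/2}u_sh^{1/2}$ and $\hat p\,\iota\iota^*\hat p$ behind §3 come from the proof of [C, Theorem 4.7]. Obtaining asymptotic commutativity from quasicentral approximate units is an idea familiar from [CH]. Rotation homotopies are standard; compare [Me, §3].

No result of [C] is used. Beyond the basic formalism of Kasparov theory, we use three standard facts.

* **Quasicentral approximate units** [A]. A closed ideal of a $C^*$-algebra $D$ has an approximate unit $0\le v_\lambda\le1$ with $\|[v_\lambda,d]\|\to0$ for all $d\in D$.
* **Lifting** [CE]. A surjective $*$-homomorphism onto a separable commutative $C^*$-algebra has a completely positive contractive (c.p.c.) section.
* **Exactness** [BS, §7]; see also [MN, §2.3]. An extension of separable $\Gamma$-$C^*$-algebras with an equivariant c.p.c. section gives six-term exact sequences in both variables of $KK^\Gamma$.

## 2. Contracting the commutator ideal

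Fix $F$. Let $D=D_F$ be the universal $C^*$-algebra with positive generators $h_s$, $s\in\Gamma$, and relations
$$h_{s_0}h_{s_1}\cdots h_{s_n}=0\quad\text{if }s_0^{-1}s_n\notin F,\tag{R1}$$
$$\sum_sh_sh_r=h_r\quad\text{for all }r\in\Gamma.\tag{R2}$$
The sum is finite by (R1). The relations give $h_r^3\le\sum_sh_rh_sh_r=h_r^2$, so $\|h_r\|\le1$ and $D$ exists. The group acts by $s(h_r)=h_{sr}$.

The characters of $D$ are exactly the points of $X_F$. Hence abelianization is an equivariant extension
$$0\to J\to D\xrightarrow{\ q\ }C_0(X_F)\to0,\qquad q(h_s)=c_s,\tag{3}$$
where $J$ is the closed ideal generated by the commutators $[h_r,h_s]$.

Let $I_s$ be the closed ideal generated by $h_s$. By (R1),
$$I_rI_s=0\quad\text{if }r^{-1}s\notin F.\tag{4}$$
We will move each $h_s$ inside $I_s$ so that the generators commute in the limit.

**Proposition 1.** *The ideal $J$ is equivariantly contractible.*

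*Proof.* Write $h=h_e$.

*Step 1: a path that asymptotically commutes with its translates.* Let $(v_\lambda)$ be a quasicentral approximate unit for $I_e\subset D$. The elements
$$v_\lambda'=1-(1-h)^{1/2}(1-v_\lambda)(1-h)^{1/2}$$
lie in $I_e$ and satisfy $h\le v'_\lambda\le1$. Since $(1-h)^{1/2}\in1+I_e$, we have $\|v'_\lambda-v_\lambda\|\to0$, so $(v'_\lambda)$ is also quasicentral. Starting from $a_0=h$, we can therefore choose $a_n\in I_e$ with $h\le a_n\le1$ and
$$\|[a_n,s(a_j)]\|\le1/n\qquad(0\le j<n,\ s\in F).$$
By (4), this holds for all $s\in\Gamma$. Translating, we get $\|[a_i,s(a_j)]\|\le1/\max(i,j)$ for all $s$ and all $i\ne j$.

The terms with $i=j$ need not be small, so we average. For $t\ge1$ put
$$a(t)=\frac1t\int_0^ta_{\lfloor x\rfloor}\,dx.$$
This is a continuous path in $I_e$ with $a(1)=h$ and $h\le a(t)\le1$. It is a convex combination of $a_0,\dots,a_{N-1}$, where $N=\lceil t\rceil$, with weights at most $1/t$. Separating diagonal and off-diagonal terms gives
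$$\|[a(t),s(a(t))]\|\le\frac1{t^2}\Big(2N+2\sum_{n=1}^{N-1}n\cdot\frac1n\Big)\le\frac8t\qquad(s\in\Gamma).\tag{5}$$

*Step 2: normalization.* By (4), an irreducible representation of $D$ that is nonzero on $I_r$ vanishes on $I_s$ for $s\notin rF$. So for $a\in I_e$, all finite partial sums of $\sum_ss(a)$ have norm at most $|F|\,\|a\|$. Only finitely many terms act nontrivially on any $I_r$, and these ideals span a dense subspace of $D$. Thus the series converges strictly in $\mathcal M(D)$, with the same bound. By (R2), $\sum_ss(h)=1$. It follows that
$$m(t)=\sum_ss(a(t))$$
is a norm-continuous path of invariant multipliers with $m(1)=1$ and $1\le m(t)\le|F|$. Put
$$h_s(t)=m(t)^{-1/2}\,s(a(t))\,m(t)^{-1/2}\in I_s.$$
These positive elements satisfy (R1) by (4). They satisfy (R2) because they sum strictly to $1$. Hence $\theta_t(h_s)=h_s(t)$ defines a point-norm continuous path of equivariant endomorphisms of $D$, with $\theta_1=\mathrm{id}$.

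*Step 3: the contraction.* By (4) and (5),
$$[m(t),a(t)]=\sum_{s\in F}[s(a(t)),a(t)]\to0\qquad(t\to\infty).$$
Approximating $x^{-1/2}$ by polynomials on $[1,|F|]$ and translating, we obtain $[m(t)^{-1/2},s(a(t))]\to0$ for each $s$. Together with (5), this gives $\theta_t([h_r,h_s])\to0$ for all $r,s$.

The set $\{d\in D:\theta_t(d)\to0\}$ is a closed ideal, so it contains $J$. Also $\theta_t(J)\subset J$, because every endomorphism preserves the commutator ideal. Thus $\theta_t|_J$, extended by $0$ at $t=\infty$, is an equivariant homotopy from $\mathrm{id}_J$ to $0$. ∎

**Corollary 2.** *The map $q$ is a $KK^\Gamma$-equivalence, and $q^*:KK_*^\Gamma(C_0(X_F),A)\to KK_*^\Gamma(D,A)$ is an isomorphism.*

*Proof.* Let $\sigma_0$ be a c.p.c. section of $q$. We make it equivariant. The function $b=\sum_{s\in F}c_s$ has compact support, with $0\le b\le1$ and $bc_e=c_e$. Define completely positive maps $C_0(X_F)\to D$ by
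$$\tau_e(f)=h_e^{1/2}\sigma_0(bf)h_e^{1/2},\qquad\tau_s=s\circ\tau_e\circ s^{-1}.$$
Then $q\tau_s(f)=c_sf$, and $0\le\tau_s(f)\le h_s$ when $0\le f\le1$. So all finite partial sums of $\sum_s\tau_s$ are c.p.c. For $f\in C_c(X_F)$, properness shows that only finitely many $\tau_s(f)$ are nonzero. Hence $\sum_s\tau_s$ converges in the point-norm topology to an equivariant c.p.c. section of $q$.

Exactness for (3) and Proposition 1 now show that $q$ is a $KK^\Gamma$-equivalence, and that $q^*$ is bijective for separable $A$. For general $A$, both groups are the direct limits over the separable invariant subalgebras of $A$. Indeed, a cycle or homotopy is determined by countably many vectors and operators, and so is induced from such a subalgebra. ∎

## 3. Kasparov cycles and projection cycles

For a Hilbert $A$-module $M$, put $M_B=M\otimes_AB$, with the $\hat\Gamma$-action coming from $B$. We identify an operator $x$ between Hilbert $A$-modules with the degree $e$ operator $x\otimes1$. This identification is injective and takes compact operators to compact operators.

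Every $\hat\Gamma$-equivariant Hilbert $B$-module $E$ has this form. Indeed, $M=E_e$ is a Hilbert $A$-module and $E_s=Mu_s$, so multiplication is a degree-preserving unitary $M_B\to E$.

If $H$ is a $\Gamma$-equivariant Hilbert $A$-module, then $H_B$ is the module used in reduced descent. It carries the unitary representation
$$U_s(\xi\otimes b)=s(\xi)\otimes u_sb.$$
Here $U_s$ has degree $s$, and $U_sxU_s^*=s(x)$ for $x\in\mathcal L(H)$.

**Lemma 3.** *Let $M$ be a Hilbert $A$-module, $H$ a $\Gamma$-equivariant Hilbert $A$-module, and $w\in\mathcal L(M,H)$. The following are equivalent.*

(a) *The operators $k_s=s(ww^*)$ on $H$ satisfy* (R1) *and* (R2).

(b) *The operators $p_s=w^*U_sw$ on $M_B$ are the components of a strongly $F$-finite projection.*

*Proof.* Since $k_s=U_sww^*U_s^*$, we have
$$k_{s_0}\cdots k_{s_n}=U_{s_0}w\,\big(p_{s_0^{-1}s_1}\cdots p_{s_{n-1}^{-1}s_n}\big)\,w^*U_{s_n}^*\qquad(n\ge1).\tag{6}$$
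Any linear combination $x$ of products of the $p_s$ has the form $w^*zw$. For such $x$, the equation $wxw^*=0$ implies $x=0$: use twice that $ww^*y=0$ implies $w^*y=0$. So (6) shows that (R1) is equivalent to (1).

Assume these two conditions. Then $p=\sum p_s$ is a finite sum and is self-adjoint. Put $y_r=\sum_sk_sk_r-k_r$. By (6),
$$k_gy_r=U_gw\,(p^2-p)_{g^{-1}r}\,w^*U_r^*\qquad(g,r\in\Gamma).$$
If all $y_r$ vanish, then so do all components of $p^2-p$. Conversely, if $p^2=p$, then $k_gy_r=0$ for all $g$, whence $y_r^*y_r=0$. Thus (R2) is equivalent to $p^2=p$. ∎

A *link* is an operator $w:M\to H$ satisfying the conditions of Lemma 3, together with symmetries $S\in\mathcal L(M)$ and $T\in\mathcal L(H)$ such that
$$s(T)\,w\equiv wS\qquad\text{for all }s\in\Gamma.\tag{7}$$
A link determines a projection cycle and a Kasparov cycle for $(D,A)$:
$$\mathsf P(w)=\Big(M_B,\ \sum_sw^*U_sw,\ S\Big),\qquad\mathsf K(w)=\big(H,\ h_s\mapsto k_s,\ T\big).$$
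To check the compactness conditions, use (7) and its adjoint. For $\mathsf P(w)$ they give
$$Sw^*U_sw\equiv w^*TU_sw=w^*U_s\,s^{-1}(T)\,w\equiv w^*U_swS.$$
For $\mathsf K(w)$ they give $r(T)k_e\equiv wSw^*\equiv k_e\,s(T)$ for all $r,s$. Translating, $r(T)k_g\equiv k_g\,s(T)$ for all $g,r,s$. Hence $[T,k_g]$ and $(s(T)-T)k_g$ are compact, which suffices because the $h_g$ generate $D$.

**Lemma 4.** *Every Kasparov cycle for $(D,A)$ is canonically of the form $\mathsf K(w)$. Every projection cycle is canonically of the form $\mathsf P(w)$.*

*Proof.* Given $(H,\varphi,T)$, take $M=H$, $S=T$ and $w=\varphi(h_e^{1/2})$. Then (a) and (7) hold.

Given $(E,p,S)$, put $M=E_e$, so that $E=M_B$ and $S$ is induced by its restriction to $M$. Form the direct sum of Hilbert $A$-modules
$$H=\bigoplus_{r\in\Gamma}E_r,\qquad\text{with action }s(\xi)=\xi u_s^{-1}.$$
Let $\iota:M\to H$ be the inclusion of the summand $E_e$. An operator of degree $s$ on $E$ acts on $H$ through the maps $E_r\to E_{sr}$. This defines a $*$-homomorphism $x\mapsto\hat x$ from finite sums of homogeneous operators on $E$ to invariant operators on $H$. Put
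$$w=\hat p\,\iota,\qquad T=\hat S.$$
Since $\hat p$ is an invariant projection, $w^*U_sw=\iota^*\hat p\,U_s\iota$. For $\xi\in M$ and $b\in B$, this operator sends $\xi b$ to
$$p_s(\xi u_s^{-1})\,u_sb=p_s(\xi b).$$
So $w^*U_sw=p_s$, and (b) holds.

Finally, $T$ is invariant, and with $x=[S,p]\in\mathcal K(E)$ we have
$$Tw-wS=\hat x\iota=\sum_{s\in F}Q_sx|_M.$$
For (7) it remains to see that $Q_sx|_M:M\to E_s$ is compact for every $x\in\mathcal K(E)$. By linearity and continuity, we may take $x=\xi\langle\eta,\cdot\rangle$ with $\xi,\eta$ homogeneous. Multiplying both vectors by the same $u_r$ does not change $x$, so we may take $\eta\in M$. Then $Q_sx|_M=(Q_s\xi)\langle\eta,\cdot\rangle$ is compact. ∎

**Proposition 5.** *The formula*
$$\Phi[H,\varphi,T]=\Big[H_B,\ \sum_s\varphi(h_e^{1/2})\,U_s\,\varphi(h_e^{1/2}),\ T\Big]$$
*defines an isomorphism $\Phi:KK_*^\Gamma(D,A)\to K_*^{sF}(B)$.*

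*Proof.* The constructions in Lemma 4 respect direct sums and unitary equivalence. Applied over $A[0,1]$, they commute with evaluation at the endpoints. So taking the canonical link of a cycle, and then the other cycle of that link, defines additive maps
$$\Phi:KK_*^\Gamma(D,A)\to K_*^{sF}(B),\qquad\Psi:K_*^{sF}(B)\to KK_*^\Gamma(D,A).$$
The identities $\Phi\Psi=\mathrm{id}$ and $\Psi\Phi=\mathrm{id}$ follow, respectively, from two claims about links $w_0,w_1$.

*If $\mathsf K(w_0)=\mathsf K(w_1)$, then $\mathsf P(w_0)$ and $\mathsf P(w_1)$ are homotopic.* For $0\le\alpha\le\pi/2$ consider the row
$$w(\alpha)=\begin{pmatrix}\cos\alpha\;w_0&\sin\alpha\;w_1\end{pmatrix}:M_0\oplus M_1\to H,$$
with symmetries $S_0\oplus S_1$ and $T$. It satisfies (7). It satisfies (a) because $w(\alpha)w(\alpha)^*=w_0w_0^*$. So $\mathsf P(w(\alpha))$ is a norm-continuous path of projection cycles. Its endpoints are $\mathsf P(w_0)$ and $\mathsf P(w_1)$, up to summands with zero projection.

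*If $\mathsf P(w_0)=\mathsf P(w_1)$, then $\mathsf K(w_0)$ and $\mathsf K(w_1)$ are homotopic.* Consider the column
$$w(\alpha)=\begin{pmatrix}\cos\alpha\;w_0\\ \sin\alpha\;w_1\end{pmatrix}:M\to H_0\oplus H_1,$$
with symmetries $S$ and $T_0\oplus T_1$. It satisfies (7). It satisfies (b) because $w(\alpha)^*U_sw(\alpha)=w_0^*U_sw_0$. So $\mathsf K(w(\alpha))$ is a homotopy between $\mathsf K(w_0)$ and $\mathsf K(w_1)$, up to summands with zero representation.

In both cases the extra summands are null-homotopic: tensor them with $C_0[0,1)$. ∎

## 4. Proof of the theorem

By Corollary 2 and Proposition 5, for each $F$ we have an isomorphism
$$\Phi\circ q^*:KK_*^\Gamma(C_0(X_F),A)\xrightarrow{\ \cong\ }K_*^{sF}(B),$$
given by
$$[H,\varphi,T]\longmapsto\Big[H_B,\ \sum_s\varphi(c_e^{1/2})\,U_s\,\varphi(c_e^{1/2}),\ T\Big].\tag{8}$$
For $F\subset F'$, the function $c_e$ on $X_{F'}$ restricts to $c_e$ on $X_F$. So the maps (8) are compatible, and their direct limit is an isomorphism
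$$KK_*^\Gamma(\underline E_\Gamma,A)\cong K_*^{sfin}(B).$$
Formula (8) involves no choices and is natural in $A$.

The reduced descent of $(H,\varphi,T)$ is the cycle $(H_B,\ fu_s\mapsto\varphi(f)U_s,\ T)$. Its product with the projection (2) is obtained by pulling back along the homomorphism $\mathbb C\to C_0(X_F)\rtimes_r\Gamma$ that sends $1$ to that projection. The result is exactly the right-hand side of (8) with the $\Gamma$-grading forgotten. Hence $\mu$ corresponds to the natural map $K_*^{sfin}(B)\to K_*(B)$. ∎

**Remark.** For uncountable $\Gamma$, define the left-hand side and $\mu$ as direct limits over the countable subgroups $\Lambda$. The theorem then follows from the countable case. Indeed, if $F\subset\Lambda$, then $K_*^{sF}(A\rtimes_r\Lambda)=K_*^{sF}(A\rtimes_r\Gamma)$, because inducing a cycle and restricting a cycle to $\overline{\sum_{s\in\Lambda}E_s}$ are mutually inverse operations.

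## 5. Complement: complexes of infinite dimension

This section is not needed for the theorem. Let $\Sigma$ be a countable locally finite simplicial complex. Cuntz's algebra $\mathcal C_\Sigma$ has positive generators $h_v$ indexed by the vertices. Its relations are (R2) and $h_{v_0}\cdots h_{v_n}=0$ whenever $\{v_0,\dots,v_n\}\notin\Sigma$. For finite-dimensional $\Sigma$, the $KK$-equivalence below is [C, Theorem 2.13].

**Proposition 6.** *Let a countable group $G$ act simplicially on $\Sigma$. The abelianization $q:\mathcal C_\Sigma\to C_0(|\Sigma|)$ has an equivariantly contractible kernel and an equivariant c.p.c. section. In particular, it is a $KK^G$-equivalence.*

*Proof.* Let $I_v$ be the closed ideal generated by $h_v$, and let $V(v)$ be the finite set of vertices equal or adjacent to $v$. We have $I_{v_0}\cdots I_{v_n}=0$ unless $\{v_0,\dots,v_n\}\in\Sigma$. Nonzero words containing $h_v$ involve only vertices of $V(v)$. So the stabilizer $G_v$ acts on $I_v$ through a finite group.

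Put $a_{v,0}=h_v$. As in Step 1 of Proposition 1, choose by induction on $n$ elements $a_{v,n}\in I_v$ with
$$h_v\le a_{v,n}\le1,\qquad\|[a_{v,n},a_{r,j}]\|\le1/n\quad(j<n,\ r\in V(v)).$$
We can arrange $g(a_{v,n})=a_{gv,n}$. To do so, choose the element for one $v$ in each orbit, average it over the finite image of $G_v$, and translate. Averaging preserves the inequalities, since $G_v$ permutes the $a_{r,j}$ that occur. Define $a_v(t)$ by the same integral as before. The estimate (5) gives $\|[a_v(t),a_r(t)]\|\le8/t$.

For a finite set $Z$ of vertices, $m(t)=\sum_va_v(t)$ acts on the ideal $\sum_{v\in Z}I_v$ as a finite sum. There it is a multiplier $\ge1$, bounded uniformly in $t$, and these multipliers are compatible as $Z$ grows. Hence
$$h_v(t)=m(t)^{-1/2}a_v(t)\,m(t)^{-1/2}\in I_v$$
is a well-defined equivariant family. Each relation and each commutator involves only finitely many vertices. So the computations of Steps 2 and 3 apply inside these ideals, and $h_v\mapsto h_v(t)$ contracts $\ker q$.

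For the section, let $\sigma_0$ be a c.p.c. section of $q$ and put $b_v=\sum_{r\in V(v)}q(h_r)$. For one $v$ in each orbit consider the map
$$f\mapsto h_v^{1/2}\sigma_0(b_vf)h_v^{1/2}.$$
It has finitely many $G_v$-conjugates, because $G_v$ acts through finite groups on both $I_v$ and $b_vC_0(|\Sigma|)$. Let $\tau_v$ be their average, and put $\tau_{gv}=g\circ\tau_v\circ g^{-1}$. Then $q\tau_v(f)=q(h_v)f$, and $0\le\tau_v(f)\le h_v$ for $0\le f\le1$. For compactly supported $f$, local finiteness gives $b_vf=0$, and so $\tau_v(f)=0$, for all but finitely many $v$. As in Corollary 2, $\sum_v\tau_v$ is an equivariant c.p.c. section, and exactness finishes the proof. ∎
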